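\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\tq}{\mathtt{q}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\hB}{\widehat{\mathcal{B}}}
\newcommand{\dB}{\widetilde{\mathcal{B}}}
\newcommand{\cRR}{\check R}
\newcommand{\fl}{\mathsf{s}}

\begin{document}
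\title[A short proof of the Jordan--Ma theorem]{Quantum symmetric pairs and
double affine Hecke algebras of type $C^\vee C_n$: a short proof of the
Jordan--Ma theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jordan and Ma used quantum symmetric pairs to construct representations of
the affine and double affine braid groups and Hecke algebras of type
$C^\vee C_n$. We give a short proof of their four main theorems, based on one
invertible matrix which exchanges the two actions of the quantum group on a
quantum $D$-module. We also correct the values of two parameters, $u_0$ and
$v$, in the double affine Hecke algebra theorem.
\end{abstract}
\maketitle

\section{Introduction}

The double affine Hecke algebra (DAHA) of type $C^\vee C_n$ is Sahi's
six-parameter extension \cite{S} of the algebras of Cherednik \cite{Ch}.
Modules over algebras of this kind can be obtained from functors of
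Schur--Weyl type. In type $A$, such functors were found in the degenerate case
by Arakawa and Suzuki \cite{AS} and by Calaque, Enriquez and Etingof
\cite{CEE}, and for the DAHA itself by Jordan \cite{J}. Etingof, Freund and Ma
\cite{EFM} treated the degenerate algebras of type $BC_n$, using the pair
$(\mathfrak{gl}_N,\mathfrak{gl}_p\times\mathfrak{gl}_q)$.

In \cite{JM}, Jordan and Ma quantized the last construction. From a
quasi-triangular Hopf algebra $\U$ and solutions $J,J'$ of the reflection
equations they obtained actions of the affine and double affine braid groups,
and for $\U=\mathcal U_\tq(\mathfrak{gl}_N)$ actions of the corresponding
Hecke algebras. Their proof checks the relations by five computations with
decorated tangles, four of them in a Deligne tensor square. A topological
explanation was proposed by Weelinck \cite{W}. More recently Chen, Jordan and
Romaidis \cite{CJR} have constructed such DAHA modules by means of skein
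theories with line defects and with $\mathbb Z_2$-symmetry, which they develop
for the purpose.

In this paper we prove the theorems of \cite{JM} by elementary matrix algebra.
There are three steps.
\begin{enumerate}
\item The operator $T_0^{-1}$ is conjugate to the matrix of generators of a
coideal subalgebra $\B$. It therefore commutes with every $\B$-linear
operator on the remaining tensor factors. All the braid relations involving
$T_0$ are instances of this.
\item The matrix $\Theta$ of matrix coefficients is invertible and exchanges
the two actions of $\U$ on a quantum $D$-module. The operator $K_0$ is
$\Theta^{-1}J'\Theta$, up to a braiding, so it inherits its braid relation
and its Hecke relation from $J'$.
\item Conjugation by $\Theta$ turns the last generator $K_0P_1T_0$ into the
mirror image of $T_0^{-1}$. One partial trace then gives both of the remaining
Hecke relations.
\end{enumerate}
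The results are Theorems \ref{thm:ab}, \ref{thm:dab}, \ref{thm:aha} and
\ref{thm:daha}, which correspond to Theorems 5.1, 6.10, 8.1 and 9.1 of
\cite{JM}. (All numbers and formulas quoted from \cite{JM} refer to its arXiv
version.) Theorem \ref{thm:dab} is slightly stronger than the original, as it
needs neither passage to invariants nor a faithfulness assumption.

One statement has to be changed. Theorem 9.1 of \cite{JM} gives
$u_0=\tq^{\nu}$ and $v=\tq^{\eta-N-\omega}$. For the same functor and the same
operators we obtain
\[
u_0=\tq^{\nu+p-q},\qquad v=\tq^{-\eta-\omega},
\]
and Example \ref{ex} shows that the printed values fail. The difference
amounts to a relabelling of characters, so no generality is lost.

Several ingredients come from earlier work. The operators are those of
\cite{JM}. So are the formula \eqref{eq:T0}, which appears there in the proof
of Lemma 6.9, and the device of testing an identity on a faithful module.
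Lemma \ref{lem:coideal} is standard \cite{DS,KoSt}, and the operators $C_X$
belong to the theory of cylinder braidings and braided module categories
\cite{tDHO,Ko}. The formula for $K_0$ quantizes the function $AJA^{-1}$ of
\cite{EFM}. Proposition \ref{prop:moment} is a version of the relation between
left and right momenta on the quantum cotangent bundle of a group
\cite{AF,IP}. Our contribution is to derive the whole theorem from the three
steps above. No result proved in \cite{JM} is used.

Section 2 defines the groups and algebras, and Section 3 the coideal
subalgebras. The braid group actions are constructed in Sections 4 and 5. In
Section 6 we specialize to $\mathfrak{gl}_N$, and in Sections 7 and 8 we prove
the Hecke relations. Section 9 compares our parameters with those of \cite{JM}.

\section{Braid groups and Hecke algebras of type $C^\vee C_n$}

\begin{definition}
Let $n\ge2$. The \emph{affine braid group} $\hB_n$ has generators
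$T_0,\dots,T_n$ and relations
\begin{gather*}
T_iT_j=T_jT_i\quad(|i-j|>1),\qquad
T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}\quad(1\le i\le n-2),\\
(T_0T_1)^2=(T_1T_0)^2,\qquad (T_{n-1}T_n)^2=(T_nT_{n-1})^2 .
\end{gather*}
The \emph{double affine braid group} $\dB_n$ has one more generator $K_0$, with
\begin{gather*}
K_0T_i=T_iK_0\quad(i\ge2),\qquad (K_0T_1)^2=(T_1K_0)^2,\\
T_0\,(T_1^{-1}K_0T_1)=(T_1^{-1}K_0T_1)\,T_0 .
\end{gather*}
For $n=1$ both groups are free on the listed generators.
\end{definition}

Put $P_i=T_i\cdots T_{n-1}T_nT_{n-1}\cdots T_i$. We write $Z\sim z$ if
$(Z-z)(Z+z^{-1})=0$. This is equivalent to $Z^{-1}\sim z^{-1}$.

\begin{definition}
The \emph{affine Hecke algebra} $\cH_n(t,t_0,t_n)$ is $\CC[\hB_n]$ modulo
\[
T_0\sim t_0,\qquad T_n\sim t_n,\qquad T_i\sim t\quad(0<i<n).
\]
The \emph{DAHA} $\HH_n(v,t,t_0,t_n,u_0,u_n)$ is $\CC[\dB_n]$ modulo these
relations and
\[
K_0\sim u_n,\qquad (vK_0P_1T_0)^{-1}\sim u_0 .
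\]
\end{definition}

\section{Quasi-triangular Hopf algebras and coideal subalgebras}

Let $\U$ be a quasi-triangular Hopf algebra over $\CC$ with bijective antipode
$S$. We write $\cR=\cR^1\ot\cR^2$ and $\Delta(u)=u_{(1)}\ot u_{(2)}$, omitting
summation signs. Let $\cC$ be a tensor category of finite dimensional
$\U$-modules, closed under duals. As in \cite{JM}, $\cR$ may lie in a
completion, provided that evaluating either leg of $\cR^{\pm1}$ on an object
of $\cC$ gives a matrix over $\U$. With $\fl$ the flip, the braiding
$\beta_{X,Y}=\fl\circ\cR:X\ot Y\to Y\ot X$ is then a natural $\U$-linear
isomorphism whenever one of the $\U$-modules $X,Y$ lies in $\cC$.

Fix $V\in\cC$, with action $\pi$, and put $\cRR=\beta_{V,V}$. Subscripts on a
matrix indicate the copy of $V$ on which it acts. Fix invertible
$J,J'\in\End(V)$ satisfying the reflection equations
\begin{equation}\label{eq:RE}
(\cRR J_2)^2=(J_2\cRR)^2,\qquad (\cRR J'_1)^2=(J'_1\cRR)^2 .
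\end{equation}
In \cite{JM} these matrices are the values of two characters of the braided
dual of $\U$; such values are invertible solutions of \eqref{eq:RE}
\cite{DKM,KoSt}. We allow arbitrary invertible solutions.

For a $\U$-module $X$, define
\begin{align*}
C_X&=\beta_{X,V}(1\ot J)\beta_{V,X}\in\End(V\ot X),\\
C'_X&=\beta_{V,X}(J'\ot 1)\beta_{X,V}\in\End(X\ot V).
\end{align*}
These are the actions of two matrices $C=(c_{ij})$ and $C'=(c'_{ij})$ over
$\U$. In terms of $L$-operators, $C=L^+JS(L^-)$ and $C'=S(L^-)J'L^+$. Let $\B$
and $\B'$ be the subalgebras of $\U$ generated by the $c_{ij}$ and by the
$c'_{ij}$, respectively. The hexagon axioms give
\begin{equation}\label{eq:hex}
\begin{aligned}
C_{X\ot Y}&=(\beta_{X,V}\ot1)(1\ot C_Y)(\beta_{V,X}\ot1),\\
C'_{X\ot Y}&=(1\ot\beta_{V,Y})(C'_X\ot1)(1\ot\beta_{Y,V}).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:coideal}
\begin{enumerate}
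\item A map $\phi\in\End(X)$ is $\B$-linear if and only if $1\ot\phi$ commutes
with $C_X$.
\item $\Delta(\B)\subset\U\ot\B$ and $\Delta(\B')\subset\B'\ot\U$.
\item The maps $1\ot J\in\End(X\ot V)$ and $C_X$ are $\B$-linear. The maps
$J'\ot1\in\End(V\ot X)$ and $C'_X$ are $\B'$-linear.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) restates the definition of $\B$, and (2) is \eqref{eq:hex} for
$X=Y=\U$. By \eqref{eq:RE}, $J_2$ commutes with $C_V=\cRR J_2\cRR$, so $J$ is
$\B$-linear. Hence so is $1\ot J$, by (2), and so is $C_X$, because braidings
are $\U$-linear. The argument for $J'$ is the mirror image.
\end{proof}

\section{Representations of the affine braid group}\label{sec:ab}

Let $M$ be any $\U$-module. On $M\ot V^{\ot n}$ define
\[
T_i=\cRR_{i,i+1}\quad(0<i<n),\qquad T_n=J_n,\qquad T_0=(YP_1)^{-1},
\]
where $Y=\beta_{V,M}\beta_{M,V}$ acts on $M$ and the first copy of $V$. All of
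these operators are $\B$-linear. The relations among $T_1,\dots,T_n$ follow
from the Yang--Baxter equation and \eqref{eq:RE}.

Let $b=\beta_{V,M}\ot1:V\ot M\ot V^{\ot(n-1)}\to M\ot V^{\ot n}$. Since
$P_1=1\ot C_{V^{\ot(n-1)}}$, equation \eqref{eq:hex} gives
\begin{equation}\label{eq:T0}
b^{-1}T_0^{-1}b=\beta_{M,V}P_1\beta_{V,M}=C_{M\ot V^{\ot(n-1)}} .
\end{equation}
For $\phi\in\End(M\ot V^{\ot(n-1)})$, put $\phi^\sharp=b(1\ot\phi)b^{-1}$.
The map $\phi\mapsto\phi^\sharp$ is multiplicative.

\begin{lemma}\label{lem:sharp}
Let $n\ge2$.
\begin{enumerate}
\item If $\phi$ is $\B$-linear, then $\phi^\sharp$ commutes with $T_0$.
\item If $\psi\in\End(M\ot V)$ is $\U$-linear, then
$(\psi\ot1)^\sharp=T_1^{-1}(\psi\ot1)T_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from \eqref{eq:T0} and Lemma \ref{lem:coideal}(1). Part (2)
is the naturality of $\beta_{V,M\ot V}=T_1b$.
\end{proof}

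Let $n\ge 2$, and let a bar denote the operators defined above for $n-1$ in
place of $n$. Clearly $\bar T_{i-1}^\sharp=T_i$ for $2\le i\le n$, so these
$T_i$ commute with $T_0$. It also follows that
$\bar P_1^\sharp=P_2=T_1^{-1}P_1T_1^{-1}$, while
$\bar Y^\sharp=T_1^{-1}YT_1$ by Lemma \ref{lem:sharp}(2). Therefore
\[
\bar T_0^\sharp=(T_1^{-1}YP_1T_1^{-1})^{-1}=T_1T_0T_1 .
\]
So $T_1T_0T_1$ commutes with $T_0$, which is the last relation. This proves:

\begin{theorem}\label{thm:ab}
The operators $T_0,\dots,T_n$ define an action of $\hB_n$ on
$M\ot V^{\ot n}$. It commutes with $\B$ and is functorial in the $\U$-module
$M$.
\end{theorem}

\section{Representations of the double affine braid group}

\subsection{Quantum $D$-modules}\label{sec:D}
We recall the setting of \cite[\S6]{JM}, which follows \cite{VV}. Let
$\A\subset\U^*$ be the span of the matrix coefficients of objects of $\cC$,
with the product
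\begin{equation}\label{eq:prod}
(aa')(u)=a(\cR^1u_{(1)})\,a'(\cR^2u_{(2)})=a(u_{(2)}\cR^1)\,a'(u_{(1)}\cR^2).
\end{equation}
It is a $\U\ot\U$-module algebra under $((x\ot y)a)(u)=a(S(x)uy)$. An
\emph{equivariant $\A$-module} is a $\U\ot\U$-module $M$ with an $\A$-module
structure such that $\A\ot M\to M$ is $\U\ot\U$-linear. We write $x^\ell$ and
$y^r$ for the actions of $x\ot1$ and $1\ot y$. Likewise $\beta^\ell$ and
$\beta^r$ are the braidings for the two copies of $\U$, and $V_\ell=V\bt\CC$,
$V_r=\CC\bt V$.

The algebra $D_\U$ is the smash product of $\A$ with the first copy of $\U$.
It acts on every equivariant $\A$-module. Let $\U'\subset\U$ consist of the
elements $u$ whose adjoint orbit spans an object of $\cC$. For such $u$, write
$x_{(1)}uS(x_{(2)})=\sum_i g_i(x)u_i$ with $g_i\in\A$, and put
\[
\partial(u)=\sum_i\big((\cR^1\ot1)g_i\big)\,S^{-1}(u_i\cR^2)^\ell\in D_\U .
\]
A \emph{non-degenerate $D_\U$-module} is an equivariant $\A$-module on which
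$\partial(u)$ acts as $u^r$ for every $u\in\U'$. (Equivariance for the whole
second copy of $\U$ is understood in \cite{JM}, where $\A\ot M\to M$ is used
as a morphism of $\U\ot\U$-modules.) The module $\A$ is non-degenerate: by
\eqref{eq:prod} and $(S\ot1)\cR=\cR^{-1}$,
\[
(\partial(u)a)(x)=\sum_i g_i(x_{(1)})\,a(u_ix_{(2)})=a(xu).
\]
In the rest of this section $M$ is any equivariant $\A$-module.

\subsection{The matrix $\Theta$}
Regard elements of $\End(V)\ot\A$ as $\End(V)$-valued functions on $\U$, and
let $\Theta$ be the function $u\mapsto\pi(u)$. It acts on $V\ot M$.

\begin{lemma}\label{lem:theta}
\begin{enumerate}
\item $\Theta$ is invertible in $\End(V)\ot\A$.
\item $\Theta:V_r\ot M\to V_\ell\ot M$ is $\U\ot\U$-linear.
\item $\Phi=\fl\,\Theta_1\Theta_2\in\End(V\ot V)\ot\A$ commutes with $\cRR$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $G\in\End(V)\ot\A$ put $G^\circ(u)=\pi(\cR^1)G(u\cR^2)$. The map
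$G\mapsto G^\circ$ is bijective, since $\cR$ is invertible. By
\eqref{eq:prod}, $(\Theta G)(u)=\pi(u_{(2)})G^\circ(u_{(1)})$. Thus
\begin{equation}\label{eq:solve}
\Theta G=H\quad\Longleftrightarrow\quad
G^\circ(u)=\pi(S^{-1}u_{(2)})H(u_{(1)}) .
\end{equation}
So left multiplication by $\Theta$ is bijective, and $\Theta$ is invertible.

(2) Acting on entries, $(x\ot y)\Theta=\pi(Sx)\Theta\pi(y)$. Equivariance of
$M$ gives $y^r\Theta=\Theta\,\pi(y_{(1)})y_{(2)}^r$ and
$\pi(x_{(1)})x_{(2)}^\ell\,\Theta=\Theta\,x^\ell$.

(3) By \eqref{eq:prod}, $\Phi(u)=\cRR\,(\pi\ot\pi)(\Delta u)$, and $\cRR$ is
$\U$-linear.
\end{proof}

\subsection{The action of $K_0$}
Let $T_0,\dots,T_n$ act on $M\ot V_r^{\ot n}$ as in Section \ref{sec:ab},
using the second copy of $\U$. On $M$ and the first copy of $V_r$, define
\begin{equation}\label{eq:K0}
K_0=\beta^r_{V,M}\;\kappa\;(\beta^r_{V,M})^{-1},\qquad
\kappa=\Theta^{-1}J'\Theta .
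\end{equation}
By Lemmas \ref{lem:coideal}(3) and \ref{lem:theta}(2), $K_0$ is linear over
$\B'\ot\U$.

\begin{remark}
This is the operator $K_0$ of \cite[\S6.3]{JM}. Let $e_i$ and $e^i$ be dual
bases. The definition given there says that $K_0\beta^r_{V,M}$ sends
$e_j\ot m$ to $\sum_i k_{ij}\cdot\beta^r_{V,M}(e_i\ot m)$. Here $k_{ij}$ is
the matrix coefficient of $V\ot{}^*V$ at the vector $e_j\ot e^i$ and the
covector $\sum_l J'e_l\ot e^l$. In other words
$k(u)=\pi(S^{-1}u_{(2)})J'\pi(u_{(1)})$, and so $k=\kappa^\circ$ by
\eqref{eq:solve}. On the other hand, equivariance and
$(1\ot\Delta)\cR=\cR_{13}\cR_{12}$ show that $\beta^r_{V,M}\kappa$ sends
$e_j\ot m$ to $\sum_i\kappa^\circ_{ij}\cdot\beta^r_{V,M}(e_i\ot m)$. So the
two definitions agree.
\end{remark}

We check the relations, for $n\ge2$. If $i\ge2$, then $K_0$ and $T_i$ act on
different tensor factors and commute. By Lemma \ref{lem:sharp},
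$T_1^{-1}K_0T_1=\bar K_0^\sharp$ commutes with $T_0$.

For the remaining relation we may take $n=2$. Identify $M\ot V\ot V$ with
$V\ot V\ot M$ through $\beta^r_{V\ot V,M}=b(1\ot\beta^r_{V,M})$. Then $T_1$
and $\bar K_0^\sharp$ become
\[
\cRR=\Phi^{-1}\cRR\,\Phi\qquad\text{and}\qquad
\Theta_2^{-1}J'_2\Theta_2=\Phi^{-1}J'_1\Phi ,
\]
where the last equality holds because $\Theta_1$ commutes with $J'_2$. Hence
the pair $(T_1,K_0)$ is conjugate to the pair $(\cRR,J'_1)$, and
$(K_0T_1)^2=(T_1K_0)^2$ follows from \eqref{eq:RE}. This proves:

\begin{theorem}\label{thm:dab}
For every equivariant $\A$-module $M$, the operators $T_0,\dots,T_n$ and $K_0$
define an action of $\dB_n$ on $M\ot V_r^{\ot n}$ which commutes with
$\B'\ot\B$. In particular, for every character $\chi$ of $\B$, the assignment
\[
M\mapsto\Hom_\B(\CC_\chi,M\ot V_r^{\ot n})
\]
is a functor from non-degenerate $D_\U$-modules to $\dB_n$-modules.
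\end{theorem}

\section{The quantum symmetric pair for $\mathfrak{gl}_N$}

\subsection{The quantum group}\label{sec:QG}
From now on $\U=\mathcal U_\tq(\mathfrak{gl}_N)$, where $\tq\in\CC^\times$ is
not a root of unity, and $\cC$ is the category of finite dimensional type I
modules. Let $V=\CC^N$ be the vector representation, with matrix units
$E_{ij}$. With $h=\tq-\tq^{-1}$,
\begin{equation}\label{eq:R}
\cRR=\tq\sum_iE_{ii}\ot E_{ii}+\sum_{i\ne j}E_{ji}\ot E_{ij}
+h\sum_{i<j}E_{ii}\ot E_{jj}.
\end{equation}
We have $\cRR\sim\tq$, that is, $\cRR^{-1}=\cRR-h$. We use the following
standard facts \cite{KS,LR}.
\begin{enumerate}
\item[(Q1)] No nonzero element of $\U$ annihilates all objects of $\cC$.
\item[(Q2)] There are natural automorphisms $\theta_X$ of the objects of $\cC$
with $\theta_{X\ot Y}=(\theta_X\ot\theta_Y)\beta_{Y,X}\beta_{X,Y}$,
$\theta_{X^*}=(\theta_X)^*$ and $\theta_V=\tq^N$.
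\item[(Q3)] The line $\det=\Lambda^N_\tq V\subset V^{\ot N}$ is a submodule,
and $\cR$ acts by $\tq$ on both $V\ot\det$ and $\det\ot V$. Moreover
$V^*\ot\det\cong\Lambda_\tq^{N-1}V\subset V^{\ot(N-1)}$.
\end{enumerate}

\subsection{The coideal subalgebras and their characters}
Let $N=p+q$ with $p\le q$, and put $k'=N+1-k$. Symbols such as $\tq^\sigma$
denote arbitrary nonzero complex numbers. Let
\[
J^\sigma=\sum_{k\le p}\big((\tq^\sigma-\tq^{-\sigma})E_{kk}+E_{kk'}+E_{k'k}\big)
-\tq^{-\sigma}\sum_{p<k\le q}E_{kk}.
\]
Then $J^\sigma\sim\tq^\sigma$, and $J^\sigma$ satisfies the first equation of
\eqref{eq:RE} \cite{NDS,DS,Mu}. Define $w\in\End(V)$ by $we_k=e_{k'}$. By
inspection,
\begin{equation}\label{eq:mirror}
\fl(w\ot w)\ \text{commutes with}\ \cRR,\qquad (J^\rho)^{-1}=wJ^{-\rho}w .
\end{equation}
Hence $(J^\rho)^{-1}$ satisfies the second equation of \eqref{eq:RE}. We take
$J=J^\sigma$ and $J'=(J^\rho)^{-1}$, so that $\B$ and $\B'$ are the algebras
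$\B_\sigma$ and $\B'_\rho$ of \cite{JM}. The characters $\chi=\chi^\eta_\tau$
and $\lambda=\lambda^\omega_\nu$ used there are given by
\[
\chi(C)=\tq^\eta J^\tau,\qquad \lambda(C')=\tq^\omega(J^\nu)^{-1}.
\]
For a $\U$-module $X$, let $X^\chi$ be the subspace on which each $c_{ij}$
acts by $\chi(c_{ij})$, and define $X^\lambda$ similarly. We do not need to
know that these formulas extend to characters: if one did not, the
corresponding subspaces would be zero.

\begin{lemma}\label{lem:trace}
For every $\U$-module $X$:
\begin{enumerate}
\item $\tq^{N-\eta}C_X\sim\tq^{\tau+q-p}$ on $(V\ot X)^\chi$;
\item $\tq^{N-\omega}C'_X\sim\tq^{-\nu+q-p}$ on $(X\ot V)^\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both subspaces are stable, by Lemma \ref{lem:coideal}(3). Let
$x\in(V\ot X)^\chi$. By \eqref{eq:hex}, we have in $V\ot V\ot X$
\begin{equation}\label{eq:inv}
(1\ot C_X)\,\cRR\,(z\ot x)=\tq^\eta\,\cRR^{-1}J^\tau_1\,(z\ot x)
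\qquad(z\in V).
\end{equation}
Let $D=\sum_j\tq^{1-2j}E_{jj}$. Put $z=De_j$, pair the first factor with
$e^j$, and sum over $j$. The sum
$h\sum_{i<j}\tq^{1-2i}=1-\tq^{2-2j}$ telescopes, so \eqref{eq:R} gives
$\tr_1(\cRR D_1)=1$. Therefore
\[
C_Xx=\tq^\eta(\tilde J\ot1)x,\qquad \tilde J=\tr_1(\cRR^{-1}J_1^\tau D_1).
\]
From $\cRR^{-1}=\cRR-h$ we read off
\[
\tilde J_{ij}=\tq^{1-2j}J^\tau_{ij}\quad(i\ne j),\qquad
\tilde J_{jj}=\tq^{-2j}J^\tau_{jj}-\sum_{i>j}(\tq^{2-2i}-\tq^{-2i})J^\tau_{ii}.
\]
The diagonal entry is $\tq^{\tau-2p}-\tq^{-\tau-2q}$ for $j\le p$, it is
$-\tq^{-\tau-2q}$ for $p<j\le q$, and it is $0$ for $j>q$. The only nonzero
off-diagonal entries are $\tilde J_{kk'}$ and $\tilde J_{k'k}$ for $k\le p$,
and their product is $\tq^{-2N}$. So $\tq^N\tilde J$ is conjugate, by a
diagonal matrix, to $J^{\tau+q-p}$. This proves (1).

The computation used no property of $C_X$ other than \eqref{eq:inv}. For (2),
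write down the analogous identity in $X\ot V\ot V$, reverse the order of the
factors, and apply $w$ to both copies of $V$. By \eqref{eq:mirror} the result
is \eqref{eq:inv}, with $(\omega,-\nu)$ in place of $(\eta,\tau)$.
\end{proof}

\subsection{Harish-Chandra modules}\label{sec:HC}
Following \cite{L,JM}, a $\U$-module is called \emph{Harish-Chandra} if $\B$
acts on it semisimply. For non-degenerate $D_\U$-modules one uses
$\B'\ot\B$ instead. The \emph{Harish-Chandra part} of a module can be taken to
be the sum of its finite dimensional submodules over this algebra, or, more
strictly, the sum of the simple ones. We treat both versions: the first for
all parameters, and the second for generic $(\tq,\tq^\tau)$, which is the case
considered in \cite{JM}. The next lemma is needed only for the second version.

\begin{lemma}\label{lem:ss}
Suppose that $\chi$ is a character. For $(\tq,\tq^\tau)$ outside a proper
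algebraic subset, the $\B$-module $E=(V^{\ot n})^*\ot\CC_\chi$ is semisimple.
\end{lemma}
\begin{proof}
By \eqref{eq:hex}, $C$ acts on $E$ as $\tq^\eta$ times the operator
$C_{(V^{\ot n})^*}$ built from $J^\tau$. Tensoring with $\det$ only rescales
this operator. So by (Q3) it suffices to show that the entries of
$C_{V^{\ot m}}$, built from $J^\tau$, generate a semisimple subalgebra of
$\End(V^{\ot m})$, where $m=n(N-1)$. Now $C_{V^{\ot m}}$ is a palindromic
product of the symmetric matrices $\cRR$ and $J^\tau$, hence symmetric. For
real $\tq$ and $\tq^\tau$ the subalgebra is therefore closed under adjoints,
and so semisimple.

Let $d$ be the largest dimension of the subalgebra as $(\tq,\tq^\tau)$ varies.
Choose words $y_1,\dots,y_d$ in the generators which are independent at some
point. They are then independent, and hence a basis, at some real point, so
the Laurent polynomial $\det(\tr y_iy_j)$ is not zero. Wherever it does not
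vanish, the $y_i$ are a basis and the trace form is non-degenerate, so the
subalgebra is semisimple.
\end{proof}

\section{Representations of the affine Hecke algebra}\label{sec:aha}

From now on we rescale $T_0$ as in \cite{JM}, which does not affect the braid
relations:
\[
T_0=\tq^{\eta-N}(YP_1)^{-1}.
\]

\begin{theorem}\label{thm:aha}
The assignment $F(M)=(M\ot V^{\ot n})^\chi$ is a functor from $\U$-modules to
$\cH_n(t,t_0,t_n)$-modules, where
\[
t=\tq,\qquad t_n=\tq^\sigma,\qquad t_0=\tq^{p-q-\tau}.
\]
It is exact on Harish-Chandra modules, and it factors through the
Harish-Chandra part in the sense of Section \ref{sec:HC}.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:ab}, $\hB_n$ acts on $F(M)$. The Hecke relations for
$T_1,\dots,T_n$ are those of $\cRR$ and $J^\sigma$. The one for $T_0$ follows
from \eqref{eq:T0} and Lemma \ref{lem:trace}(1).

For the last assertions we may assume that $\chi$ is a character. Identify
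$M\ot V^{\ot n}$ with $V^{\ot n}\ot M$ through $\beta_{V^{\ot n},M}$. Since
$\B$ is a left coideal, the evaluation and coevaluation maps give
\[
F(M)\cong\Hom_\B(\CC_\chi,V^{\ot n}\ot M)\cong\Hom_\B(E,M).
\]
This is exact on sequences of semisimple $\B$-modules, because they split. The
image of any map $E\to M$ is finite dimensional, and it is semisimple when $E$
is. So $F(M)$ depends only on the Harish-Chandra part.

The same holds for the action. Let $Q=L^+S(L^-)$ be the matrix over $\U$ which
acts on $V\ot M$ as $\beta_{M,V}\beta_{V,M}$. It commutes with $\Delta(\U)$, so
\[
x_{(1)}Q^{\pm1}S(x_{(2)})=\pi(Sx_{(1)})Q^{\pm1}\pi(x_{(2)})\qquad(x\in\U),
\]
and the entries of $Q^{\pm1}$ lie in $\U'$. On $V^{\ot n}\ot M$, the operators
$T_1,\dots,T_{n-1}$ do not involve $M$. The operator $T_n$ is $Q^{-1}C$ acting
on the last two factors, and $Y$ is the conjugate of $Q$ by
$T_1\cdots T_{n-1}$. Thus only the actions of $\U'$ and $\B$ are used, and
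these are the actions which the Harish-Chandra part retains.
\end{proof}

\section{Representations of the double affine Hecke algebra}

For a non-degenerate $D_\U$-module $M$, let
\[
\widetilde F(M)=(M^\lambda\ot V_r^{\ot n})^\chi ,
\]
where $\lambda$ refers to the first copy of $\U$ and $\chi$ to the second.
This is the space $F^{\sigma,\eta,\tau}_{n,\rho,\omega,\nu}(M)$ of \cite{JM}.
Let $T_0,\dots,T_n$ be as in Section \ref{sec:aha}, and $K_0$ as in
\eqref{eq:K0}.

\begin{theorem}\label{thm:daha}
$\widetilde F$ is a functor from non-degenerate $D_\U$-modules to modules over
$\HH_n(v,t,t_0,t_n,u_0,u_n)$, where
\begin{gather*}
t=\tq,\qquad t_n=\tq^\sigma,\qquad t_0=\tq^{p-q-\tau},\\
u_n=\tq^{-\rho},\qquad u_0=\tq^{p-q+\nu},\qquad v=\tq^{-\eta-\omega}.
\end{gather*}
It is exact on Harish-Chandra $D_\U$-modules, and it factors through the
Harish-Chandra part in the sense of Section \ref{sec:HC}.
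\end{theorem}

Non-degeneracy enters only through the following identity, in which $Q^\ell$
and $Q^r$ denote the matrix $Q$ acting through the two copies of $\U$.

\begin{proposition}\label{prop:moment}
If $M$ is non-degenerate, then $\Theta=\tq^{2N}Q^\ell\,\Theta\,Q^r$ on
$V\ot M$.
\end{proposition}
\begin{proof}
First let $M=\A$. Since $\theta_{W^*}=(\theta_W)^*$ for $W\in\cC$, the two
copies of $\U$ give the same automorphism $\theta$ of $\A$. Apply the
naturality of $\theta$ to $\Theta:V_r\ot\A\to V_\ell\ot\A$, once for each
copy. By (Q2),
\[
\theta\,\Theta=\tq^N\,\Theta\,\theta\,Q^r,\qquad
\Theta\,\theta=\tq^N\,\theta\,Q^\ell\,\Theta .
\]
Substituting the second equation into the first and cancelling $\theta$ gives
the claim.

On every non-degenerate module $Q^r$ acts as $\partial(Q)$, a matrix over
$D_\U$. So it remains to see that $D_\U$ acts faithfully on $\A$. Suppose that
$\sum_ka_kx_k^\ell$ acts by zero, with the $a_k\in\A$ linearly independent.
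Applying it to the entries of the matrix $\Theta_W$ attached to $W\in\cC$
gives $\big(\sum_k\pi_W(Sx_k)\ot a_k\big)\Theta_W=0$. By Lemma
\ref{lem:theta}(1), $\pi_W(Sx_k)=0$ for all $W$. Hence $x_k=0$, by (Q1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:daha}]
By Theorem \ref{thm:dab}, $\dB_n$ acts on $\widetilde F(M)$. The Hecke
relations for the $T_i$ hold by Theorem \ref{thm:aha}. We have
$K_0\sim\tq^{-\rho}$ because $K_0$ is conjugate to $(J^\rho)^{-1}$. For the
last relation, Proposition \ref{prop:moment} gives
\[
\kappa\,(Q^r)^{-1}=\tq^{2N}\,\Theta^{-1}J'Q^\ell\,\Theta
=\tq^{2N}\,\Theta^{-1}(\beta^\ell_{V,M})^{-1}\,C'_M\,\beta^\ell_{V,M}\,\Theta .
\]
Conjugate this by $\beta^r_{V,M}$. The left side becomes $K_0Y^{-1}$, so
\[
vK_0P_1T_0=\tq^{-N-\omega}K_0Y^{-1}=\Psi^{-1}\,(\tq^{N-\omega}C'_M)\,\Psi ,
\]
where $\Psi=\beta^\ell_{V,M}\,\Theta\,(\beta^r_{V,M})^{-1}$. This $\Psi$ is a
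$\U\ot\U$-linear isomorphism $M\ot V_r\to M\ot V_\ell$, so it carries
$M^\lambda\ot V_r$ onto $(M\ot V_\ell)^\lambda$. Lemma \ref{lem:trace}(2) now
gives $vK_0P_1T_0\sim\tq^{-\nu+q-p}=u_0^{-1}$ on $M^\lambda\ot V_r^{\ot n}$,
as required.

Finally, $\widetilde F(M)\cong\Hom_{\B'\ot\B}(\CC_\lambda\bt E,M)$, and the
remaining assertions follow as in Theorem \ref{thm:aha}. The only new
generator is $K_0$. On $V^{\ot n}\ot M$ it is the conjugate of $\kappa$ by
$T_1\cdots T_{n-1}$, so it uses only the action of $\A$, which the
Harish-Chandra part also retains.
\end{proof}

\section{The relation to the parameters of Jordan and Ma}

Our values of $t,t_0,t_n,u_n$ agree with \cite[Theorem 9.1]{JM}. The values
$u_0=\tq^\nu$ and $v=\tq^{\eta-N-\omega}$ stated there, which come from
\cite[Proposition 9.3]{JM}, do not hold in general.

\begin{example}\label{ex}
Let $\tq>1$ be real, $p\ge1$, $n=N$ and $M=\A$. Take $\eta=2$ and
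$\sigma=\tau=\rho=\nu=\omega=0$. Let $x$ span $\det\subset V^{\ot N}$. The
matrix $C'$ acts on $1\in\A$ by $J'$, and by (Q3) the matrix $C$ acts on $x$
by $\tq^2J$. So $1\ot x$ is a nonzero vector in $\widetilde F(\A)$.

It is not an eigenvector of $K_0P_1T_0$. Indeed, $Y$ fixes $1\ot x$, so
otherwise $J'_1\Theta_1(x\ot1)=c\,\Theta_1(x\ot1)$ for some scalar $c$.
Evaluating at $1\in\U$ gives $J'_1x=cx$. This forces $J'=c$, since $x$ does
not lie in $V'\ot V^{\ot(N-1)}$ for any proper subspace $V'\subset V$. But
$J'$ is not a scalar.

Hence both of the eigenvalues allowed by Theorem \ref{thm:daha} occur for
$K_0P_1T_0$ on $\widetilde F(\A)$. They are $\tq^{2+q-p}$ and $-\tq^{2+p-q}$.
The values in \cite{JM} would require the eigenvalues to be $\pm\tq^{N-2}$,
and this fails already for $p=q=1$. For $p<q$ the two eigenvalues have
different absolute values, so $u_0=\tq^\nu=1$ fails for every choice of $v$.
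\end{example}

\begin{remark}
The formulas of \cite{JM} become correct if the character
$\lambda^\omega_\nu$ in the definition of the functor is replaced by
$\lambda^{\omega+N-2\eta}_{\nu+q-p}$. Thus Theorem \ref{thm:daha} covers the
same family of functors, and the same family of DAHA's, as the original
statement.
\end{remark}

\end{document}
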